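\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\At}{A_{\rm t}^{\infty}}
\newcommand{\deltae}{\partial_{\rm e}}

\begin{document}
\title{A short construction of tracially central matrix algebras over a finite-dimensional extreme boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a unital separable simple infinite-dimensional nuclear C$^*$-algebra whose extremal tracial states form a non-empty compact finite-dimensional space. We give a short proof of the known theorem that every matrix algebra embeds unitally into the uniform tracial central sequence algebra of $A$. The proof uses only textbook facts and the hyperfiniteness of the factors associated with the extremal traces.
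\end{abstract}

\section{Introduction}\label{Sec1}

For a unital C$^*$-algebra $A$ with non-empty tracial state space $T(A)$, put $\|a\|_\tau=\tau(a^*a)^{1/2}$, $\|a\|_2=\max_{\tau\in T(A)}\|a\|_\tau$, and
\[
\At=\ell^\infty(\N,A)\big/\{(a_n)_n:\ \lim_{n\to\infty}\|a_n\|_2=0\}.
\]
Elements of $A$ are viewed in $\At$ as constant sequences. Our purpose is to give a simpler proof of the following theorem of Y.~Sato \cite[Theorem 1.1]{Sato}. Results of the same strength were found independently by E.~Kirchberg and M.~R\o rdam \cite{KR} and by A.~S.~Toms, S.~White and W.~Winter \cite{TWW}.

\begin{theorem}\label{MainThm}
Let $A$ be a unital separable simple infinite-dimensional nuclear C$^*$-algebra with $T(A)\neq\emptyset$. If the extreme boundary $\deltae T(A)$ is compact and has finite covering dimension, then $M_k$ embeds unitally into $\At\cap A'$ for every $k\in\N$.
\end{theorem}

In those papers the theorem is combined with the work of H.~Matui and Sato \cite{MS} to show that strict comparison implies Jiang--Su stability for such algebras. Recent preprints prove this implication for arbitrary trace spaces \cite{EHSSTW,OAI,Thiel}. Theorem \ref{MainThm} assumes no comparison, and Toms' example \cite{Toms} shows that its hypothesis on traces cannot simply be dropped.

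We keep Sato's plan, which is to find finitely many commuting order zero maps and then a matrix algebra inside the algebra they generate. The two main savings are as follows.
\begin{itemize}
\item The matrix algebra is written down by the recursion (\ref{EqTheta}). This replaces the universal dimension drop algebras of \cite{Sato} and the geometric series argument of \cite{TWW}.
\item The theorems of Dini and Stone--Weierstrass show that $\At$ does not change when $A$ is replaced by $C(\deltae T(A),A)$. Local data can then be patched with scalar functions, which are exactly central and exactly orthogonal.
\end{itemize}
Consequently we need no Choquet theory, Cuntz--Pedersen theorem, approximate diagonal, tracial factorization, lifting of central sequences or of order zero maps, or induction on closed subsets of the boundary. We also do not use the theory of W$^*$-bundles, on which the later treatments \cite{Oz,ES} rest. Beyond textbook material, we quote only the following result.

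\begin{theorem}[\cite{EL}, \cite{Con}]\label{ThmConnes}
If $\pi$ is a representation of a nuclear C$^*$-algebra $A$, then $\pi(A)''$ is injective. For each $k\geq2$, every injective type {\rm II}$_1$ factor with separable predual is isomorphic to the infinite tensor product $\overline{\bigotimes}_{n\in\N}(M_k,{\rm tr})$.
\end{theorem}

Throughout, $A$ is as in Theorem \ref{MainThm}, $K=\deltae T(A)$ and $d=\dim K$. We fix $k\geq 2$, the case $k=1$ being trivial, and write $e_{pq}$ for the matrix units of $M_k$. For $\tau\in K$, the GNS representation $\pi_\tau$ is faithful because $A$ is simple, so we regard $A$ as a subalgebra of $N_\tau=\pi_\tau(A)''$. Since $\tau$ is extremal, $N_\tau$ is a finite factor. Its unit ball is $\|\cdot\|_\tau$-complete and, by Kaplansky's theorem, contains the unit ball of $A$ as a $\|\cdot\|_\tau$-dense subset.

\section{Commuting order zero maps and matrix algebras}\label{Sec2}

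This section contains the algebraic part of the proof. Proposition \ref{PropMatrix} is a variant of \cite[Corollary 2.3]{Sato}, and as there the idea is to join the identity to the flip of $M_k\otimes M_k$. We use the particular path known in quantum information theory as the partial swap \cite{ADO}. For this path, conjugation has a closed expression that is defined for arbitrary linear maps.

\begin{definition}
A linear map $\psi$ from $M_k$ to a C$^*$-algebra has {\it order zero} if $\psi(1)$ is a positive contraction and
\[
\psi(x^*)=\psi(x)^*,\qquad \psi(x)\psi(y)=\psi(1)\psi(xy)\qquad(x,y\in M_k).
\]
\end{definition}

These are the completely positive order zero contractions of \cite{WZ}, but only the displayed relations will be used. Taking $y=1$ shows that $\psi(1)$ commutes with the range of $\psi$.

\begin{proposition}\label{PropMatrix}
Let $B\neq0$ be a unital C$^*$-algebra, and let $\psi_0,\dots,\psi_d:M_k\to B$ be order zero maps with mutually commuting ranges. If $\prod_{l=0}^d(1-\psi_l(1))=0$, then $M_k$ embeds unitally into $B$.
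\end{proposition}

\begin{proof}
We may assume that $B$ is generated by $1$ and the ranges of the $\psi_l$. Then $h_l=\psi_l(1)$ and $c_l=(1-h_l^2)^{1/2}$ are central. Define linear maps $\theta_l:M_k\to B$ by $\theta_0=\psi_0$ and, for $l=1,\dots,d$,
\begin{equation}\label{EqTheta}
\theta_l(x)=c_l^2\,\theta_{l-1}(x)+h_l\,\psi_l(x)+ic_l\,[s_l,\theta_{l-1}(x)],
\qquad s_l=\sum_{p,q}\theta_{l-1}(e_{pq})\psi_l(e_{qp}).
\end{equation}
The range of $\theta_{l-1}$ lies in the C$^*$-algebra generated by $1$ and the ranges of $\psi_0,\dots,\psi_{l-1}$, so it commutes with the range of $\psi_l$.

We claim that $\theta_d$ is a unital $*$-homomorphism; it is then injective because $M_k$ is simple. It is enough to check the claim in each irreducible representation of $B$, so we may assume that the $h_l$ are scalars. By hypothesis $h_m=1$ for some $m$, and then $\theta_m=\psi_m$ is a unital $*$-homomorphism.

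Suppose that $l>m$ and that $\theta_{l-1}$ is a unital $*$-homomorphism. If $h_l=0$, then $\psi_l(x)^*\psi_l(x)=h_l\psi_l(x^*x)=0$ for all $x$, so $\theta_l=\theta_{l-1}$. If $h_l>0$, then $\rho=h_l^{-1}\psi_l$ is a unital $*$-homomorphism commuting with $\theta_{l-1}$. The element $S=h_l^{-1}s_l$ is the image of the flip $\sum_{p,q} e_{pq}\otimes e_{qp}$ under $x\otimes y\mapsto\theta_{l-1}(x)\rho(y)$. Hence $S$ is a self-adjoint unitary with $S\theta_{l-1}(x)S=\rho(x)$. It follows that $w=c_l+ih_lS$ is a unitary and that
\[
w\,\theta_{l-1}(x)\,w^*=c_l^2\,\theta_{l-1}(x)+h_l^2\,\rho(x)+ic_lh_l\,[S,\theta_{l-1}(x)]=\theta_l(x).
\]
In both cases $\theta_l$ is a unital $*$-homomorphism, and the claim follows by induction.
\end{proof}

\section{Sequence algebras and functions on the extreme boundary}\label{Sec3}

In this section we place $C(K)$ in the centre of $\At$. That this can be done is known. N.~Ozawa obtained it in \cite[Theorem 3]{Oz} from representing measures on the Choquet simplex $T(A)$, and related statements are in \cite[Section 6]{KR} and \cite[Section 4]{Sato}. We give a direct proof. Like Dixmier's approximation theorem and \cite[Proposition 3.1]{Sato}, it averages over unitaries. The point here is that one averaging operator serves all traces and converges monotonically.

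\begin{lemma}\label{LemDini}
For each $a\in A$ there is a bounded sequence $(a_n)_n$ in $A$ such that
\[
\lim_{n\to\infty}\ \max_{\tau\in K}\|a_n-\tau(a)1\|_\tau=0.
\]
\end{lemma}

\begin{proof}
Choose a dense sequence $(u_j)_{j\geq1}$ in the unitary group of $A$, and put
\[
P(b)=\frac14\sum_{j\geq1}2^{-j}\,(2b+u_jbu_j^*+u_j^*bu_j)\qquad(b\in A).
\]
The map $P$ is unital and contractive, and it preserves every trace. Set $a_n=P^n(a)$.

Fix $\tau\in K$, and let $V_j$ be the unitary on $L^2(N_\tau,\tau)$ given by $b\mapsto u_jbu_j^*$. On this Hilbert space $P$ acts as the operator
\[
P_\tau=\frac14\sum_j2^{-j}(1+V_j)^*(1+V_j)=1-\frac14\sum_j2^{-j}(1-V_j)^*(1-V_j).
\]
Thus $0\leq P_\tau\leq1$, and a vector fixed by $P_\tau$ is fixed by every $V_j$. By the spectral theorem, $(a_n)_n$ converges in $\|\cdot\|_\tau$ to such a vector $z$. As $\|a_n\|\leq\|a\|$, we have $z\in N_\tau$. Since $z$ commutes with all $u_j$ and $N_\tau$ is a factor, $z$ is a scalar, and $\tau(a_n)=\tau(a)$ gives $z=\tau(a)1$.

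The continuous functions $\tau\mapsto\|a_n-\tau(a)1\|_\tau=\|P_\tau^n(a-\tau(a)1)\|_\tau$ therefore decrease pointwise to $0$ on the compact space $K$. By Dini's theorem they converge uniformly.
\end{proof}

Let $C(K,A)$ be the C$^*$-algebra of norm-continuous functions from $K$ to $A$. It is generated by the constant functions $A$ and the central subalgebra $C(K)$. For $g\in C(K,A)$ put
\[
\|g\|_2=\max_{\tau\in K}\|g(\tau)\|_\tau .
\]
On $A$ this agrees with our earlier notation, by the Krein--Milman theorem. We have $\|g^*\|_2=\|g\|_2\leq\|g\|$ and $\|gg'\|_2\leq\|g\|\,\|g'\|_2$. Hence
\[
E=\ell^\infty(\N,C(K,A))\big/\{(g_n)_n:\ \lim_{n\to\infty}\|g_n\|_2=0\}
\]
is a C$^*$-algebra, and it contains $\At$ as a unital C$^*$-subalgebra.

\begin{proposition}\label{PropE}
$E=\At$.
\end{proposition}

\begin{proof}
The functions $g\in C(K,A)$ whose constant sequences belong to $\At$ form a C$^*$-subalgebra $D$ containing $A$. By Lemma \ref{LemDini}, $D$ contains the scalar function $\tau\mapsto\tau(a)$ for every $a\in A$. These functions separate the points of $K$, so $C(K)\subset D$ by the Stone--Weierstrass theorem. Hence $D=C(K,A)$.

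The class in $\At$ of any $g\in C(K,A)$ has norm at most $\|g\|$, so it is represented by a sequence in $A$ bounded by $\|g\|+1$. Given a bounded sequence $(g_n)_n$ in $C(K,A)$, we can therefore choose $a_n\in A$ with $\|a_n\|\leq\|g_n\|+1$ and $\|a_n-g_n\|_2<1/n$. Then $(a_n)_n$ and $(g_n)_n$ have the same class.
\end{proof}

\section{Local embeddings and orthogonal functions}\label{Sec4}

We next record two standard facts. The first is the only use of nuclearity, and the second is the only use of finite dimensionality.

Let $\mathcal L$ be the set of linear maps $\varphi:M_k\to A$ with $\|\varphi(e_{pq})\|\leq1$ for all $p,q$. For $\varphi\in\mathcal L$, a finite set $F\subset A$ and $\varepsilon>0$, consider the finitely many elements
\begin{equation}\label{EqLocal}
\varphi(1)-1,\qquad \varphi(x^*)-\varphi(x)^*,\qquad \varphi(x)\varphi(y)-\varphi(xy),\qquad [\varphi(x),a],
\end{equation}
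where $x,y$ are matrix units and $a\in F$. Let $U(\varphi,F,\varepsilon)$ be the set of $\tau\in K$ such that $\|b\|_\tau<\varepsilon$ for each of these elements $b$. It is open in $K$.

\begin{lemma}\label{LemLocal}
For every finite set $F\subset A$ and $\varepsilon>0$, there is a finite set $\Phi\subset\mathcal L$ such that the sets $U(\varphi,F,\varepsilon)$, $\varphi\in\Phi$, cover $K$.
\end{lemma}

\begin{proof}
Let $\tau\in K$. The finite factor $N_\tau$ contains $A$, so it is infinite-dimensional, and it has separable predual. By Theorem \ref{ThmConnes} it is an infinite tensor product of copies of $M_k$. Each $a\in F$ is a $\|\cdot\|_\tau$-limit of elements of finite subproducts. Hence the embedding $\rho:M_k\to N_\tau$ onto a sufficiently late tensor factor satisfies $\|[\rho(e_{pq}),a]\|_\tau<\varepsilon$ for all $p,q$ and $a\in F$.

Define $\varphi\in\mathcal L$ by choosing contractions $\varphi(e_{pq})\in A$ that are $\|\cdot\|_\tau$-close to $\rho(e_{pq})$. The $*$-algebra operations are $\|\cdot\|_\tau$-continuous on bounded sets, so $\tau\in U(\varphi,F,\varepsilon)$ if the approximation is good enough. The lemma now follows from the compactness of $K$.
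\end{proof}

The next lemma is the usual colouring of a cover by barycentric subdivision; compare \cite[Section 3]{TWW}.

\begin{lemma}\label{LemColour}
For every finite open cover $\mathcal U$ of $K$, there are finite sets $G_0,\dots,G_d$ of continuous functions $K\to[0,1]$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Each of the functions vanishes outside some member of $\mathcal U$.
\item[\rm(ii)] Distinct functions in the same $G_l$ have product zero.
\item[\rm(iii)] At every point of $K$, at least one of the functions equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\dim K=d$, there is a partition of unity $g_1,\dots,g_r$ such that each $g_i$ vanishes outside a member of $\mathcal U$ and at most $d+1$ of them are non-zero at any point. For $I\subset\{1,\dots,r\}$ with $1\leq|I|\leq d+1$, put
\[
f_I=\Big(\min_{i\in I}g_i-\max_{j\notin I}g_j\Big)_+,
\]
an empty maximum being $0$. Then $f_I\leq g_i$ for $i\in I$. If $I\neq J$ have the same size, take $i\in I\setminus J$ and $j\in J\setminus I$. We have $g_i>g_j$ where $f_I>0$, and $g_j>g_i$ where $f_J>0$, so $f_If_J=0$. Finally, $f_I(\tau)>0$ for $I=\{i:g_i(\tau)>0\}$, so $f=\max_If_I$ is strictly positive. The sets $G_l=\{f_I/f:|I|=l+1\}$ are as required.
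\end{proof}

\section{Proof of the main theorem}\label{Sec5}

It remains to produce the maps to which Proposition \ref{PropMatrix} applies. The next proposition is the counterpart of \cite[Proposition 5.1]{Sato}, which was proved by induction on dimension, drawing on the $C(X)$-algebra methods of \cite{HRW,DW}. Here the local maps for all $d+1$ colours are selected first, and the cover is refined once at the end. We claim no novelty for this colouring scheme; compare \cite[Section 7]{KR} and \cite[Section 3]{Liao}. Because of Proposition \ref{PropE}, it can be carried out in $C(K,A)$ and checked one point at a time.

\begin{proposition}\label{PropMain}
There are order zero maps $\Psi_0,\dots,\Psi_d:M_k\to\At\cap A'$ with mutually commuting ranges such that $\prod_{l=0}^d(1-\Psi_l(1))=0$.
\end{proposition}

\begin{proof}
Fix a finite set $F\subset A$ and $\varepsilon>0$, and put $F_0=F$. For $l=0,\dots,d$ in turn, let $\Phi_l$ be given by Lemma \ref{LemLocal} for $F_l$ and $\varepsilon$, and set
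\[
F_{l+1}=F_l\cup\{\varphi(e_{pq}):\ \varphi\in\Phi_l,\ 1\leq p,q\leq k\}.
\]
The sets $\bigcap_{l=0}^dU(\varphi_l,F_l,\varepsilon)$, with $\varphi_l\in\Phi_l$ for each $l$, form a finite open cover of $K$. Apply Lemma \ref{LemColour} to this cover. By (i), for each $f\in G_l$ we can choose $\varphi_{l,f}\in\Phi_l$ such that $f$ vanishes outside $U(\varphi_{l,f},F_l,\varepsilon)$. Define $h_l\in C(K)$ and $\psi_l:M_k\to C(K,A)$ by
\[
h_l=\sum_{f\in G_l}f,\qquad \psi_l(x)=\sum_{f\in G_l}f\,\varphi_{l,f}(x).
\]
By (ii), at most one $f\in G_l$ is non-zero at a given $\tau\in K$. So there is $\varphi\in\Phi_l$, depending on $l$ and $\tau$, such that
\begin{equation}\label{EqPoint}
\tau\in U(\varphi,F_l,\varepsilon)\qquad\text{and}\qquad \psi_l(x)(\tau)=h_l(\tau)\,\varphi(x)\quad(x\in M_k).
\end{equation}
(If $h_l(\tau)=0$, take any $\varphi\in\Phi_l$ satisfying the first condition.) Together with (iii), this gives
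\begin{equation}\label{EqExact}
0\leq h_l\leq1,\qquad \|\psi_l(e_{pq})\|\leq1,\qquad \prod_{l=0}^d(1-h_l)=0.
\end{equation}

For matrix units $x,y$, for $a\in F$ and for $m<l$, consider the functions
\begin{equation}\label{EqGlobal}
\begin{gathered}
\psi_l(1)-h_l,\qquad \psi_l(x^*)-\psi_l(x)^*,\qquad \psi_l(x)\psi_l(y)-h_l\psi_l(xy),\\
[\psi_l(x),a],\qquad [\psi_l(x),\psi_m(y)].
\end{gathered}
\end{equation}
By (\ref{EqPoint}), the value of each of them at $\tau$ is a scalar in $[0,1]$ times one of the elements (\ref{EqLocal}) for $\varphi$ and $F_l$. For the last function, this is because $\psi_m(y)(\tau)$ is $h_m(\tau)$ times an element of $F_{m+1}\subset F_l$. Hence each function $g$ in (\ref{EqGlobal}) satisfies $\|g\|_2\leq\varepsilon$.

Now take an increasing sequence of finite sets with dense union in $A$. Perform the construction for the $n$th set and $\varepsilon=1/n$, obtaining $h_{l,n}$ and $\psi_{l,n}$. By (\ref{EqExact}) the sequences $(\psi_{l,n}(x))_n$ are bounded, so they define linear maps $\Psi_l:M_k\to E$, and $E=\At$ by Proposition \ref{PropE}. The expressions (\ref{EqGlobal}) vanish in the quotient. Thus $\Psi_l(1)$ is the class of $(h_{l,n})_n$, which is a positive contraction, and by linearity the $\Psi_l$ are order zero maps whose ranges commute with $A$ and with one another. The product formula follows from (\ref{EqExact}).
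\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The unital C$^*$-algebra $\At\cap A'$ is non-zero, since $\|1\|_2=1$. Apply Proposition \ref{PropMatrix} to the maps of Proposition \ref{PropMain}.
\end{proof}

\end{document}
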